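\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}

\begin{document}

\title{Lower bounds on cyclotomic coefficients of higher order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A(n)$ be the largest absolute value of a coefficient of $\Phi_n$, where $n$ is a product of $k$ distinct odd primes. We prove that $A(n) \geqslant c_k A(m)$ for every divisor $m$ of $n$ such that all prime factors of $n/m$ exceed $2^{k-2}$. Some restriction is necessary, since $A(3m)$ can stay bounded while $A(m) \to \infty$. We also prove that the congruences which give flat polynomials of orders three and four force unbounded coefficients in every order $k \geqslant 5$.
\end{abstract}

\maketitle

\section{Introduction}

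Let
$$\Phi_n(x) = \prod_{d \mid n}(1-x^d)^{\mu(n/d)} = \sum_j a_n(j)x^j,$$
where $n>1$ is odd and squarefree. The number $k$ of prime factors of $n$ is the \emph{order} of $\Phi_n$, and
$$A(n) = \max_j |a_n(j)|$$
is its \emph{height}. We put $A(1)=1$. The polynomial is \emph{flat} if $A(n)=1$.

Upper bounds on the height are well understood. For primes $p<q<r$, the estimates of Bachman \cite{bachman03} and Bzd\c{e}ga \cite{bzdega} were followed by a proof \cite{juran} of the corrected Beiter conjecture
$$A(pqr) \leqslant \frac{2}{3}p.$$
Bounds for every order are due to Bateman, Pomerance and Vaughan \cite{bpv}.

Much less is known about lower bounds for a given $n$. The theorem of Konyagin, Maier and Wirsing \cite{kmw} needs $k \geqslant C\log\log n$ with $C>2/\log 2$, so it does not apply when the order is fixed. In orders three and four there are flat polynomials with arbitrarily large prime factors. Extending a result of Bachman \cite{bachman06}, Kaplan \cite{kaplan07} showed that $A(pqr)=1$ if $r \equiv \pm1 \pmod{pq}$. He also found infinitely many flat polynomials of order four \cite{kaplan10}, and Elder \cite{elder} proved that $A(pqrs)=1$ whenever
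\begin{equation} \label{flat4}
q \equiv -1 \!\!\pmod{p}, \quad r \equiv \pm 1 \!\!\pmod{pq}, \quad s \equiv \pm 1 \!\!\pmod{pqr}.
\end{equation}
Two conjectures come from this work (see \cite{kaplan10, elder}).

\begin{conjecture} \label{Cdiv}
If $\Phi_n$ is flat and $m \mid n$, then $\Phi_m$ is flat.
\end{conjecture}

\begin{conjecture} \label{Cfive}
No cyclotomic polynomial of order at least five is flat.
\end{conjecture}

It is not even known whether the order of a flat polynomial is bounded; see \cite{bachman26} for a recent account. We do not settle either conjecture. We prove the inequality behind the first one for all heights, up to a constant and apart from small primes. We prove the second one, for large primes and in a stronger form, in all families defined by congruences like (\ref{flat4}).

\begin{theorem} \label{mono}
For every $k$ there is $c_k>0$ with the following property. If $n$ has order $k$, $m \mid n$, and every prime factor of $n/m$ exceeds $2^{k-2}$, then
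$$A(n) \geqslant c_k A(m).$$
\end{theorem}

Denote by $\|\theta\|$ the distance from $\theta$ to the nearest integer.

\begin{theorem} \label{five}
Let $p<q<r<s<t$ be odd primes such that
\begin{equation} \label{cong}
vs \equiv u \pmod{pqr}, \qquad v't \equiv u' \pmod{pqrs},
\end{equation}
where $u$, $v$, $u'$, $v'$ are nonzero integers of absolute value at most $L$. Then
$$A(pqrst) \gg_L \sqrt{\log p} + \|q/p\|^{-1}.$$
\end{theorem}

If $n/m$ is a prime greater than $m$, Theorem \ref{mono} is immediate, see (\ref{psi}) below. Its content is that the new primes may have any size relative to the old ones, and any residues modulo them. Thus a lower bound proved in one order passes to all higher orders.

The closest predecessor of Theorem \ref{five} is Elder's theorem \cite{elder} that
$$A(pqrst) \geqslant 2$$
if $r \equiv \pm1 \pmod{pq}$, $s \equiv \pm1 \pmod{pqr}$ and $t \equiv \pm1 \pmod{pqrs}$. Theorem \ref{five} assumes nothing about $q$ and $r$, and its bound tends to infinity with $p$. By (\ref{flat4}), it has no analogue in order four. When a flat polynomial (\ref{flat4}) is extended by a prime $t \equiv \pm 1 \pmod{pqrs}$, the height rises from $1$ to at least a constant times $p$.

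As applications, we extend Theorem \ref{five} to every order $k \geqslant 5$, and we show that continuing (\ref{flat4}) with large $p$ gives heights doubly exponential in $k$. We also give a lower bound which needs no congruences.

Finally, small primes cannot be admitted in Theorem \ref{mono}. Numerical examples with $A(3m)<A(m)$ were known before. The loss can in fact be as large as the upper bound for $A(pqr)$ allows.

\begin{theorem} \label{three}
Let $3<p<q<r$ be primes with
$$q \equiv 3 \!\!\pmod{p}, \quad r \equiv 2q-3 \!\!\pmod{pq}, \quad r \equiv q \!\!\pmod{3}.$$
Then $A(pqr) \gg p$ and $A(3pqr) \ll 1$, with absolute constants.
\end{theorem}

By Dirichlet's Theorem such $q$ and $r$ exist for every prime $p>3$. So for an odd prime $\ell$, the ratio $A(\ell m)/A(m)$ is bounded away from zero on the ternary $m$ coprime to $\ell$ if and only if $\ell \neq 3$.

\section{Sparse multipliers}

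Lower bounds on $A(n)$ are usually obtained by dividing a value of $\Phi_n$ on the unit circle by $n$, as in \cite{bpv, kmw}. This fails when few coefficients are large. Instead, we multiply $\Phi_n$ by polynomials with few terms.

Put $e(\theta)=e^{2\pi i\theta}$. For a Laurent series $f$, let $H(f)$ be the supremum and $|f|_1$ the sum of the absolute values of its coefficients. Clearly
\begin{equation} \label{H}
H(fg) \leqslant |f|_1 H(g).
\end{equation}

The first lemma is a uniform version of Wiener's lemma. It is false without a condition on the exponents \cite{nikolski}. The method of proof is standard, compare \cite{balan}.

\begin{lemma} \label{wiener}
Let $d_1,\dots,d_K$ be integers, and let $V$ be a Laurent polynomial all of whose exponents have the form $\sum \lambda_id_i$ with $\lambda_i \in \{-1,0,1\}$. Suppose that $0<\delta \leqslant V(e(\theta)) \leqslant 4^K$ for every real $\theta$. Then the Fourier series of $1/V$ satisfies $|1/V|_1 \ll_{K,\delta} 1$.
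\end{lemma}

\begin{proof}
Put $W=1-4^{-K}V$. On the unit circle $0 \leqslant W \leqslant 1-4^{-K}\delta$, and $W^N$ has at most $(2N+1)^K$ terms. By the Cauchy--Schwarz inequality and Parseval's identity,
$$|W^N|_1 \leqslant (2N+1)^{K/2}(1-4^{-K}\delta)^N.$$
Now sum the series $1/V = 4^{-K}\sum_{N \geqslant 0}W^N$.
\end{proof}

\begin{lemma} \label{coset}
Let $P(x)=\prod_{i=1}^K(1-x^{d_i})$, and let $\ell>K$ be a prime dividing no $d_i$. Then for every real $\theta$
$$\frac{1}{\ell}\sum_{a=0}^{\ell-1}|P(e(\theta+a/\ell))|^2 \geqslant (4K)^{-1}(2K)^{-2K}.$$
\end{lemma}

\begin{proof}
For fixed $i$, the points $d_i(\theta+a/\ell)$ are equally spaced modulo $1$. Discard those $a$ for which $\|d_i(\theta+a/\ell)\|<1/(8K)$. Each $i$ removes at most one value of $a$ if $\ell \leqslant 4K$, and at most $\ell/(2K)$ values otherwise. In both cases at least $\ell/(4K)$ values remain. Since $|1-e(\alpha)| \geqslant 4\|\alpha\|$, at each of them every factor of $P$ has modulus at least $1/(2K)$.
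\end{proof}

Denote by $\mathcal{N}$ and $\mathcal{D}$ the sets of divisors $d$ of $n$ with $\mu(n/d)=1$ and $\mu(n/d)=-1$ respectively. Each has $2^{k-1}$ elements.

\begin{lemma} \label{local}
Choose a positive integer $B_d$ for each $d \in \mathcal{D}$. Let $\mathcal{S}$ be the set of sums $\sum_{d \in \mathcal{D}} i_dd$ with integers $0 \leqslant i_d<B_d$, and let
$$G(x)=\prod_{a \in \mathcal{N}}(1-x^a)\prod_{d \in \mathcal{D}}\left(1+x^d+\dots+x^{(B_d-1)d}\right).$$
Then
$$\int_0^1|G(e(\theta))|^2\,d\theta \ll_k |\mathcal{S}|\,A(n)^2.$$
\end{lemma}

\begin{proof}
We have $G=\Phi_n\prod_{d \in \mathcal{D}}(1-x^{B_dd})$, so $H(G) \ll_k A(n)$ by (\ref{H}). Moreover $G$ has $O_k(|\mathcal{S}|)$ terms. Apply Parseval's identity.
\end{proof}

We need two more facts, both consequences of the pigeonhole principle. The first is the usual bound for the measure of a Bohr set. The sum in the second is familiar from the mean square discrepancy of lattices \cite{davenport}.

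\begin{lemma} \label{bohr}
For integers $b_1,\dots,b_h$ and $\delta_1,\dots,\delta_h \in (0,1)$, the set of $\phi \in \mathbb{R}/\mathbb{Z}$ with $\|b_i\phi\| \leqslant \delta_i$ for all $i$ has measure at least $\delta_1\cdots\delta_h$.
\end{lemma}

\begin{proof}
By averaging over translates, some box in $(\mathbb{R}/\mathbb{Z})^h$ with sides $\delta_i$ contains $(b_1\phi,\dots,b_h\phi)$ for a set of $\phi$ of measure at least $\delta_1\cdots\delta_h$. Subtract from this set one of its elements.
\end{proof}

\begin{lemma} \label{dirichlet}
Let $W$ be a positive integer, and suppose that $w\alpha \notin \mathbb{Z}$ for $1 \leqslant w \leqslant W$. Then
$$\sum_{w=1}^W\frac{1}{w^2\|w\alpha\|^2} \geqslant \log_2W.$$
\end{lemma}

\begin{proof}
For each integer $i$ with $1 \leqslant 2^i \leqslant W$, Dirichlet's approximation theorem gives a positive integer $w$ with $w \leqslant 2^i \leqslant \|w\alpha\|^{-1}$. If $w$ occurs in this way, then $z=(w\|w\alpha\|)^{-1} \geqslant 1$, and $w$ serves for at most $1+\log_2z \leqslant z^2$ values of $i$.
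\end{proof}

\section{Proof of Theorem \ref{mono}}

We may assume that $m>1$. We adjoin the primes of $n/m$ one at a time, so it suffices to prove the following: if $m$ has order $j$, $K=2^{j-1}$, and $\ell>K$ is an odd prime not dividing $m$, then $A(m) \ll_j A(m\ell)$.

Write $\Phi_m=Q/P$, where each of $P$ and $Q$ is a product of $K$ binomials $1-x^d$ with $d \mid m$. The identity $\Phi_{m\ell}(x)\Phi_m(x)=\Phi_m(x^\ell)$ gives
\begin{equation} \label{PQ}
P(1/x)Q(x)\Phi_{m\ell}(x) = P(1/x)P(x)\Phi_m(x^\ell).
\end{equation}
By (\ref{H}), the left side has height at most $4^KA(m\ell)$.

Let $V(x)$ be the sum of those terms of $P(1/x)P(x)$ whose exponents are divisible by $\ell$. On the right side of (\ref{PQ}), the terms with exponents divisible by $\ell$ add up to $V(x)\Phi_m(x^\ell)$. Therefore
$$H\big(V(x)\Phi_m(x^\ell)\big) \leqslant 4^KA(m\ell).$$
On the other hand,
$$V(e(\theta)) = \frac{1}{\ell}\sum_{a=0}^{\ell-1}|P(e(\theta+a/\ell))|^2.$$
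By Lemma \ref{coset} this lies between $(4K)^{-1}(2K)^{-2K}$ and $4^K$. Hence $|1/V|_1 \ll_j 1$ by Lemma \ref{wiener}. Using (\ref{H}) again, we get
$$A(m) = H(\Phi_m(x^\ell)) \leqslant |1/V|_1\,H\big(V(x)\Phi_m(x^\ell)\big) \ll_j A(m\ell),$$
as required. \qed

\section{Proof of Theorem \ref{five}}

Put $n=pqrst$, $M=pqrs$ and $\eta=10^{-5}L^{-4}$. In this section the implied constants depend only on $L$. We may assume that $v,v'>0$. We may also assume that $p \geqslant 1/\eta$, because otherwise the bound follows from $A(n) \geqslant 1$. By (\ref{cong}),
\begin{equation} \label{links}
v \cdot st = u \cdot t+\sigma \cdot pqrt, \qquad u' = v' \cdot t-\sigma' \cdot M,
\end{equation}
where $\sigma$ and $\sigma'$ are positive integers with
\begin{equation} \label{sigma}
\sigma pqr \leqslant 2Ls, \qquad \sigma'M \leqslant 2Lt.
\end{equation}
Let $g=u'v$ and $Z=p^3q\sigma\sigma'$.

Here $\mathcal{D}$ consists of the divisors of $n$ with an even number of prime factors. The idea is that (\ref{links}) ties the three denominators $1-x$, $1-x^{qt}$, $1-x^{st}$ to the single numerator $1-x^t$, which can cancel only one of them.

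We apply Lemma \ref{local} with
$$B_{pt}=q, \qquad B_{pqrt}=\sigma p, \qquad B_M=\sigma'p,$$
with $B_1,B_{qt},B_{st} \in \{1,\dots,p\}$, and with all other $B_d$ equal to $1$. By (\ref{links}), every element of $g\mathcal{S}$ has the form
$$j_0t+j_1pqrt+j_2M, \qquad j_0 \ll pq, \quad j_1 \ll \sigma p, \quad j_2 \ll \sigma'p,$$
with integers $j_0$, $j_1$, $j_2$. Thus $|\mathcal{S}| \ll Z$, and for every choice of $B_1$, $B_{qt}$, $B_{st}$
\begin{equation} \label{upper}
\int_0^1|G(e(\theta))|^2\,d\theta \ll ZA(n)^2.
\end{equation}

To bound the integral from below, we use the sets
$$\mathcal{B}(\varepsilon)=\left\{\phi \in \mathbb{R}/\mathbb{Z}:\ \|t\phi\| \leqslant \frac{\varepsilon}{pq},\ \|pqrt\phi\| \leqslant \frac{\varepsilon}{\sigma p},\ \|M\phi\| \leqslant \frac{\varepsilon}{\sigma'p}\right\}.$$
The next lemma shows that these conditions do not force any of the other fifteen numerators to be small.

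\begin{lemma} \label{shifts}
For every $a \in \mathcal{N}\setminus\{t\}$ there is $\tau_a \in \mathcal{B}(4L^2\eta)$ such that $a\tau_a$ is congruent modulo $1$ to a number in $[\eta/2,\,4L\eta]$.
\end{lemma}

\begin{proof}
We distinguish two cases.

\medskip \noindent
\textbf{Case 1: $t \nmid a$.} \\
Here $p \leqslant a \leqslant M/p$. Let $h=\lceil \eta M/a \rceil$, so that $\eta \leqslant ah/M \leqslant 2\eta$, and put $\tau_a=\sigma'h/t$. Then $t\tau_a$ is an integer, and $M\tau_a=h(v'-u'/t)$. By (\ref{sigma}),
$$\|M\tau_a\| \leqslant \frac{Lh}{t} \leqslant \frac{4L^2\eta}{\sigma'p}.$$
Finally $a\tau_a=(ah/M)(v'-u'/t)$ lies in the required interval.

\medskip \noindent
\textbf{Case 2: $a=dt$.} \\
Here $d \in \{pq,pr,qr,ps,qs,rs,M\}$. Put
$$\omega = \left\{
\begin{array}{ll}
\eta/d, & \text{if} \quad s \mid d;\\
\lceil \eta pqr/d \rceil/(pqr), & \text{otherwise}.
\end{array}
\right.$$
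Then $\eta \leqslant d\omega \leqslant 2\eta$, and so $0<\omega \leqslant 2\eta/(pq)$. If $s \nmid d$, then $pqr\omega$ is an integer. If $s \mid d$, then $pqr\omega \leqslant \eta qr/s \leqslant 2L\eta/(\sigma p)$.

Since $t \nmid M$, we can choose an integer $b$ such that $\tau_a=(\omega+b)/t$ satisfies
$$\|M\tau_a\| \leqslant \frac{1}{t} \leqslant \frac{2L}{\sigma'M} \leqslant \frac{2L\eta}{\sigma'p}.$$
As $t\tau_a \equiv \omega$ modulo $1$, this $\tau_a$ has all the required properties.
\end{proof}

Choose $B_1,B_{qt},B_{st} \in \{1,\dots,p\}$ and, for $a \in \mathcal{N}\setminus\{t\}$, integers $\lambda_a \in \{0,\dots,15\}$, all uniformly and independently at random. Put $\tau=\sum\lambda_a\tau_a$. For $1 \leqslant y<p$ let
$$\Omega_y=y/p+g\mathcal{B}(\eta).$$
Fix $\theta \in \Omega_y$ and put $\theta'=\theta+g\tau$. Then $\theta'=y/p+g\phi$, where
$$\phi \in \mathcal{B}(901L^2\eta) \subset \mathcal{B}\left(\frac{1}{100L^2}\right).$$
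For such $\phi$, the definition of $\mathcal{B}$ and the relations (\ref{links}) give
\begin{eqnarray}
\|dg\phi\| & \leqslant & \frac{1}{100B_d} \quad \text{for } d \in \{pt,pqrt,M\}; \label{long}\\
\|dg\phi\| & \leqslant & \frac{1}{50p} \qquad \text{for } d \in \{1,t,qt,st\}. \label{near}
\end{eqnarray}
We estimate the factors of $G(e(\theta'))$ in turn.

Let $a \in \mathcal{N}\setminus\{t\}$. As $\lambda_a$ varies and the other $\lambda$'s stay fixed, the sixteen values of $a\theta'$ are at least $\eta/2$ apart modulo $1$, by Lemma \ref{shifts} and because $60L^3\eta<1/2$. At most one of them has $\|a\theta'\|<\eta/4$. So with probability at least $1/16$, all fifteen factors $1-e(a\theta')$ have modulus at least $\eta$. This event depends only on the $\lambda$'s. For the remaining numerator, (\ref{near}) gives $|1-e(t\theta')| \gg \|ty/p\|$.

Each $d \in \{pt,pqrt,M\}$ is divisible by $p$. By (\ref{long}), the corresponding geometric sum has modulus at least $B_d/2$. The product of these three sums is therefore $\gg Z/p$ in modulus.

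Let $d \in \{1,qt,st\}$ and $\alpha=d\theta'$. By (\ref{near}) we have $\|p\alpha\| \leqslant 1/50$ and $1/(2p) \leqslant \|\alpha\| \leqslant 2\|dy/p\|$. Hence $|\sum_{B=1}^pe(B\alpha)| \leqslant p/2$, and
$$\frac{1}{p}\sum_{B=1}^p\left|\frac{1-e(B\alpha)}{1-e(\alpha)}\right|^2 \geqslant \frac{1}{|1-e(\alpha)|^2} \gg \frac{1}{\|dy/p\|^2}.$$

Combining these estimates, we get for every $\theta \in \Omega_y$
$$\mathbb{E}\,|G(e(\theta+g\tau))|^2 \gg \frac{Z^2}{p^2}\,I(y), \quad \text{where} \quad I(y)=\frac{\|ty/p\|^2}{\|y/p\|^2\,\|qty/p\|^2\,\|sty/p\|^2}.$$
The sets $\Omega_y$ are disjoint, by (\ref{near}) with $d=1$. Multiplication by $g$ does not decrease the measure of a subset of $\mathbb{R}/\mathbb{Z}$, so by Lemma \ref{bohr} each $\Omega_y$ has measure at least $\eta^3/Z$. The integral in (\ref{upper}) is unchanged by the shift $g\tau$. Taking expectations there, we obtain
$$A(n)^2 \gg \frac{1}{p^2}\sum_{y=1}^{p-1}I(y).$$

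We keep only the terms $y=vv'w$ with $1 \leqslant w \leqslant W=\lfloor p/(2L^2) \rfloor$. For these, $ty \equiv u'vw$ and $sty \equiv uu'w \pmod p$. So the three numbers $\|y/p\|$, $\|ty/p\|$, $\|sty/p\|$ lie between $w/p$ and $L^2w/p$, while $\|qty/p\| \leqslant L^2\|wq/p\|$. Consequently
$$A(n)^2 \gg \sum_{w=1}^W\frac{1}{w^2\|wq/p\|^2}.$$
The first term of the sum is $\|q/p\|^{-2}$, and by Lemma \ref{dirichlet} the whole sum is $\gg \log p$. \qed

\section{The bounds in higher orders}

Throughout this section $n=p_1 \cdots p_k$, where $p_1<\dots<p_k$ are odd primes.

\begin{corollary} \label{allk}
Let $k \geqslant 5$ and $p_1>2^{k-2}$. Suppose that
$$vp_{k-1} \equiv u \!\!\pmod{p_1 \cdots p_{k-2}}, \qquad v'p_k \equiv u' \!\!\pmod{p_1 \cdots p_{k-1}},$$
with $u$, $v$, $u'$, $v'$ as in Theorem \ref{five}. Then
$$A(n) \gg_{k,L} \sqrt{\log p_{k-4}}.$$
In particular, $\Phi_n$ is not flat if $p_1$ is large in terms of $k$ and $L$.
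\end{corollary}

\begin{proof}
The five largest prime factors of $n$ satisfy (\ref{cong}). Apply Theorem \ref{five} to their product, and then Theorem \ref{mono}.
\end{proof}

The most natural candidates for flat polynomials of high order are obtained by continuing (\ref{flat4}). For large $p_1$ their heights are enormous.

\begin{corollary} \label{tower}
There is an absolute constant $c>0$ such that if $k \geqslant 6$ and $p_{j+1} \equiv \pm1 \pmod{p_1 \cdots p_j}$ for $1 \leqslant j<k$, then
$$A(n) \geqslant (cp_1)^{2^{k-6}}.$$
\end{corollary}

\begin{proof}
Let $\Psi_m(x)=(1-x^m)/\Phi_m(x)$. For a prime $\ell \nmid m$ we have the well-known identities (see \cite{kaplan10, moree})
\begin{equation} \label{psi}
(1-x^m)\Phi_{m\ell}(x)=\Psi_m(x)\Phi_m(x^\ell), \qquad \Psi_{m\ell}(x)=\Phi_m(x)\Psi_m(x^\ell).
\end{equation}
Put $D(m)=\frac{1}{2}A(m)H(\Psi_m)$. If $\ell>m$, then no two terms overlap in the products on the right, so both have height $2D(m)$. Hence
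$$A(m\ell) \geqslant D(m), \qquad D(m\ell) \geqslant D(m)^2.$$
Since the primes are odd, $p_{j+1} \geqslant 2p_1 \cdots p_j-1$, and these inequalities apply at each step. Theorem \ref{five} with $L=1$ and $\|p_2/p_1\|=1/p_1$ gives $D(p_1 \cdots p_5) \geqslant cp_1$. The corollary follows by induction.
\end{proof}

The last bound depends only on the sizes of the primes.

\begin{corollary} \label{sizes}
If $k \geqslant 6$ and $p_1>2^{k-2}$, then
$$A(n) \gg_k \max_{1 \leqslant j \leqslant k-5}\frac{p_j^6}{p_{j+5}^4}.$$
In particular, if $\Phi_n$ is flat, then $p_{j+5} \gg_k p_j^{3/2}$ for all these $j$.
\end{corollary}

\begin{proof}
Let $m=p_j \cdots p_{j+5}$, $N=p_jp_{j+1}$ and $x=e^{-1/N}$. For composite $d \mid m$ we have $1/2<1-x^d<1$, and for prime $d$ we use $1-x^d \leqslant d/N$. Thus
$$\frac{A(m)}{1-x} \geqslant \Phi_m(x) \gg (1-x)\frac{N^6}{m}.$$
Therefore $A(m) \gg N^4/m \geqslant p_j^6/p_{j+5}^4$, and Theorem \ref{mono} completes the proof.
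\end{proof}

\section{Proof of Theorem \ref{three}}

The assumptions say that there are positive integers $\alpha$, $\gamma$, $\delta$, $\sigma$ with
\begin{eqnarray}
3q & = & qr-\alpha pq, \label{r1}\\
3r & = & qr-\gamma pr, \label{r2}\\
9 & = & qr+\gamma pr-\delta pq, \label{r3}\\
r+3 & = & 2q+\sigma pq. \label{r4}
\end{eqnarray}
Explicitly, $\alpha=(r-3)/p$, $\gamma=(q-3)/p$ and $\delta=(2qr-3r-9)/(pq)$. Reducing modulo $3$, we see that $3 \nmid \alpha\gamma\sigma$ and $\delta \equiv -\alpha \pmod 3$. We also have $\alpha,\sigma \leqslant r/p$, and both $\gamma/q$ and $\delta/r$ lie between $1/(2p)$ and $2/p$. All implied constants in this section are absolute.

First we estimate $A(pqr)$. We may assume that $p$ is large. Choose $c \in \{1,2\}$ with $c \equiv q \pmod 3$, and put
$$h=\frac{q-c}{3}, \qquad \theta=\frac{h}{pq}+\frac{1}{2pqr}.$$
Then $rh \equiv 3-c \pmod p$ and $rh \equiv c \pmod q$. Hence the four numbers
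$$\|\theta\| \ll \frac1p, \quad \|qr\theta\| \ll \frac1p, \quad \|pr\theta\| \ll \frac1q, \quad \|pq\theta\| \ll \frac1r$$
are small, but not zero. On the other hand $\|pqr\theta\|=1/2$. Since $3h=\gamma p+3-c$ and (\ref{r4}) holds, the numbers $p\theta$, $q\theta$, $r\theta$ are within $O(1/p)$ of $1/3$, $\gamma/3$, $2\gamma/3$ modulo $1$. Therefore $|\Phi_{pqr}(e(\theta))| \gg p^2qr$, and $A(pqr) \gg p$.

Now let $n=3pqr$. We use the quaternary version of Bzd\c{e}ga's numbers $F_j$ \cite{bzdega}, which go back to Bloom \cite{bloom}. For an integer $j$, let $x_0,x_1,x_2,x_3 \in [0,1)$ be the unique multiples of $1/3$, $1/p$, $1/q$, $1/r$ respectively for which
$$F_j=x_0+x_1+x_2+x_3-\frac{j}{n}$$
is an integer. The map $\xi(j)=(x_0,x_1,x_2,x_3)$ is a homomorphism from $\mathbb{Z}$ to $(\mathbb{R}/\mathbb{Z})^4$. An integer $0 \leqslant j<n$ is a nonnegative integral combination of $pqr$, $3qr$, $3pr$, $3pq$ exactly when $F_j=0$, and the combination is then unique. Let $\chi(j)=1$ if $F_j=0$, and $\chi(j)=0$ otherwise. The product formula gives
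\begin{equation} \label{chi}
\Phi_n(x) \equiv \Phi_{3p}(x)R(x)\sum_{j=0}^{n-1}\chi(j)x^j \pmod{x^n},
\end{equation}
where
$$R(x)=(1+x^q+x^{2q})(1+x^r+x^{2r})(1-x^{pq})(1-x^{pr})(1-x^{qr}).$$
In particular $A(n) \ll p$, so again we may assume that $p$ is large.

Write $p=E+\rho$ with $27 \mid E$ and $0<\rho<27$. Then
$$1+x^p+x^{2p}=(1-x^E)(1+x^E+x^p)+x^{2E}(1+x^\rho+x^{2\rho}).$$
We divide this by $1+x+x^2$ and multiply by $R(x)$. Since $3 \nmid \rho$, we obtain
\begin{equation} \label{split}
\Phi_{3p}(x)R(x)=(1-x)(1+x^E+x^p)\,T(x)\sum_{0 \leqslant i<E/27}x^{27i}+U(x),
\end{equation}
where $U$ is a polynomial with $|U|_1 \ll 1$ and
$$T(x)=(1+x^3+x^6+\dots+x^{24})R(x).$$

\begin{lemma} \label{pairs}
The polynomial $T$ is a sum of $O(1)$ differences $x^b-x^{b'}$ such that $0 \leqslant b,b' \ll qr$ and $\xi(b-b')=O(1/p)$.
\end{lemma}

\begin{proof}
We have
$$\xi(3qr)=\left(0,\tfrac1p,0,0\right), \quad \xi(3pr)=\left(0,0,\tfrac1q,0\right), \quad \xi(3pq)=\left(0,0,0,\tfrac1r\right).$$
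Together with (\ref{r1})--(\ref{r3}), this shows that $\xi(27d)=O(1/p)$ for each $d \in \{1,q,r,pq,pr,qr\}$. So each of these $\xi(d)$ is within $O(1/p)$ of a point $[d]$ of the finite group $\Gamma=(\frac{1}{27}\mathbb{Z}/\mathbb{Z})^4$, and $3[pq]=3[pr]=3[qr]=0$.

Replacing $\alpha$, $\gamma$, $\delta$, $\sigma$ by their least residues modulo $3$ changes the image under $\xi$ of each right side of (\ref{r1})--(\ref{r4}) by $O(1/p)$. After this replacement all coefficients are bounded. As $p$ is large, it follows that the four relations hold exactly in $\Gamma$, with each $d$ replaced by $[d]$.

In the product defining $T$, replace each $x^d$ by the element $[d]$ of the group ring $\mathbb{Z}[\Gamma]$. We claim that the result is zero. Otherwise some character $e(\psi(\cdot))$ is nonzero on every factor, where $\psi \colon \Gamma \to \mathbb{R}/\mathbb{Z}$ is a homomorphism.

The first factor of $T$ forces $3\psi[1]=0$. The last three factors of $R$ force $\psi[pq],\psi[pr],\psi[qr] \in \{\pm\frac13\}$. By (\ref{r3}),
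$$\psi[qr]+\gamma\psi[pr]+\alpha\psi[pq]=0.$$
Three nonzero elements of a group of order $3$ have sum zero only if they are equal. So (\ref{r1}) and (\ref{r2}) give $3\psi[q]=3\psi[r]=0$. The first two factors of $R$ now force $\psi[q]=\psi[r]=0$. Then (\ref{r4}) gives $\sigma\psi[pq]=0$, a contradiction.

Thus the $O(1)$ signed monomials in the expansion of $T$ can be matched in pairs having opposite signs and the same image in $\Gamma$. These pairs are the required differences.
\end{proof}

Since $\Phi_n$ is palindromic, it is enough to bound $a_n(j)$ for $\varphi(n)/2 \leqslant j \leqslant \varphi(n)$. By (\ref{chi}), (\ref{split}) and Lemma \ref{pairs}, such a coefficient equals $O(1)$ plus $O(1)$ sums of the form
\begin{equation} \label{sum}
\pm\sum_{0 \leqslant i<E/27}\big(\chi(J-27i)-\chi(J'-27i)\big),
\end{equation}
where $\xi(J-J')=O(1/p)$ and $(J-J')/n=O(1/p)$. All arguments of $\chi$ here lie in $[0,n)$, because $p$ is large.

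If the $i$th term of (\ref{sum}) is nonzero, then the integers $F_{J-27i}$ and $F_{J'-27i}$ differ. The coordinate $x_0$ is the same for both arguments. Hence one of the coordinates $x_1$, $x_2$, $x_3$ of $\xi(J-27i)$ must be within $O(1/p)$ of an integer. By (\ref{r3}),
$$\xi(27)=\left(0,\frac1p,\frac{\gamma}{q},-\frac{\delta}{r}\right).$$
So as $i$ increases, each of these three coordinates moves in equal steps of length at least $1/(2p)$, and covers a total distance of at most $2/27$. It is within $O(1/p)$ of an integer for only $O(1)$ values of $i$. Thus (\ref{sum}) is $O(1)$, and $A(3pqr) \ll 1$. \qed

\end{document}
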